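\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pt}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Long range scattering for anisotropic 4NLS]
{An elementary proof of long range scattering\\
for the Schr\"odinger equation with fourth order\\
anisotropic dispersion in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55; Secondary 35B40}
\keywords{Fourth order Schr\"odinger equation, final state problem,
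modified wave operator}

\begin{abstract}
Saut and Segata proved long range scattering for the two dimensional
quadratic Schr\"odinger equation with fourth order anisotropic dispersion.
We give a short, self-contained proof of their theorem. It uses neither
stationary phase nor the dispersive estimate. We smooth the asymptotic
profile, substitute it into the equation, and remove the error with one
$L^4$ estimate, which follows from the Plancherel identity. The same
argument improves the rate of convergence from $t^{-\alpha}$,
$\alpha<3/4$, to $t^{-1}(\log t)^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{4NLS}
i\pt_tu+\frac12\Delta u-\frac14\pt_{x_1}^4u=\lambda|u|u,
\qquad t\in\R,\ x\in\R^2,
\end{equation}
where $u$ is complex valued and $\lambda\in\R$. Equations with this linear
part describe short optical pulses when fourth order dispersion is taken
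into account \cite{FIS,WF}. Their Cauchy problem and solitary waves were
studied by Bouchel \cite{B}.

Linear solutions decay like $t^{-1}$ (Ben-Artzi, Koch and Saut \cite{BKS}),
so the potential $\lambda|u|$ just fails to be integrable in time and a
logarithmic correction of the phase is needed. For the usual
Schr\"odinger equation, solutions with such asymptotics were constructed by
Ozawa \cite{O}, Ginibre and Ozawa \cite{GO}, and Hayashi and Naumkin
\cite{HN}; recently Shen and Wu \cite{SW} removed the smallness condition on
the final state. With the fourth order term present, Segata \cite{S} treated
the cubic equation on the line. Saut and Segata treated short range powers
in two and three dimensions in \cite{SS1}, and \eqref{4NLS} itself in
\cite{SS2}. Our purpose is to simplify the proof of the main theorem of
\cite{SS2}.

For $t>0$, let $\mu=\mu(t,x)\in\R^2$ be the unique solution to
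\begin{equation}\label{mu}
\mu_1^3+\mu_1=x_1/t,\qquad \mu_2=x_2/t.
\end{equation}
The asymptotic profile associated with a final state $\psi_+$ is
\begin{equation}\label{profile}
\begin{aligned}
u_+(t,x)&=\frac{t^{-1}}{\sqrt{3\mu_1^2+1}}\,\hat\psi_+(\mu)\,
e^{\frac34it\mu_1^4+\frac12it|\mu|^2+iS_+(t,\mu)-i\frac\pi2},\\
S_+(t,\xi)&=-\lambda\frac{|\hat\psi_+(\xi)|}{\sqrt{3\xi_1^2+1}}\log t.
\end{aligned}
\end{equation}

\begin{theorem}[Long range scattering]\label{main}
There is an absolute constant $\varepsilon>0$ such that the following holds
whenever $\psi_+\in H^{0,2}(\R^2)$ and
$|\lambda|\|\hat\psi_+\|_{L^\infty}\le\varepsilon$.

\noindent{\rm(i)} Equation \eqref{4NLS} has a solution
$u\in C(\R;L^2_x)\cap\jb{\pt_{x_1}}^{-1/4}L^4_{loc}(\R;L^4_x)$ with
\begin{equation}\label{rate}
\|u(t)-u_+(t)\|_{L^2_x}\le Ct^{-1}(\log t)^2,\qquad t\ge3.
\end{equation}

\noindent{\rm(ii)} If $\tilde u\in C(\R;L^2_x)\cap L^4_{loc}(\R;L^4_x)$
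solves \eqref{4NLS} and $\|\tilde u(t)-u_+(t)\|_{L^2_x}=O(t^{-\alpha})$ as
$t\to\infty$ for some $\alpha>1/2$, then $\tilde u=u$.
\end{theorem}

Theorem 1.1 of \cite{SS2} asserts, for $\|\psi_+\|_{H^{0,2}}$ small, the
existence and uniqueness of a solution in the class of (i) with the rate
$t^{-\alpha}$, $1/2<\alpha<3/4$. This is contained in Theorem \ref{main}.
Indeed, $\|\hat\psi_+\|_{L^\infty}\le C\|\psi_+\|_{H^{0,2}}$, and the class
in (ii) contains the class in (i), because $\jb{\pt_{x_1}}^{-1/4}$ is a
convolution in $x_1$ with an integrable kernel.

Let us compare the two proofs. Put $w=\hat\psi_+e^{iS_+}$. In \cite{SS2},
$u$ is constructed near the linear evolution of $\mathcal F^{-1}w$. The link
with $u_+$ is a stationary phase expansion with remainder in $L^2$, whose
proof takes up the larger part of that paper. Dispersive and inhomogeneous
Strichartz estimates are quoted from Kenig, Ponce and Vega \cite{KPV}. We
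avoid all of these through two observations.

First, there is no need to compare $u_+$ with the linear evolution. The
linear part of \eqref{4NLS} is a differential operator, so it can be applied
to $u_+$ by the Leibniz rule, and the terms of order $1$ and $t^{-1}$ cancel
exactly. The remaining terms involve four derivatives of $w$, whereas $w$
has only two. Smoothing $w$ at the scale $t^{-1/2}$ resolves this and leaves
an error $O(t^{-2}(\log t)^2)$ in $L^2$.

Second, $\||v|v\|_{L^2}=\|v\|_{L^4}^2$. Hence every forcing term can be
measured in $L^1_tL^2_x$, and only the homogeneous $L^4_{t,x}$ estimate is
required. That estimate, including its gain of a quarter of a derivative,
follows from the Plancherel identity and a change of variables.

\begin{remark}
The tools have earlier sources. Correcting an approximate solution from
$t=\infty$ goes back to Ozawa \cite{O}; see Carles \cite{C} for a geometric
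optics version. Smoothing the profile at the scale $t^{-1/2}$ appears in
Ifrim and Tataru \cite{IT1}, and a related operator in Masaki and Miyazaki
\cite{MM}. The cancellation in Proposition \ref{WKB} is the classical WKB
one; compare the formal one dimensional computation in
\cite[Section 3]{IT2}. For the usual Schr\"odinger equation, Shen and Wu
\cite{SW} use the same heat smoothing, prove an analogue of Lemma \ref{H2}
by the same regularization of the modulus, and obtain the rate
\eqref{rate}. Lemma \ref{Str} is a known estimate \cite{KPV,SS2}; our proof
adapts the convolution method of Foschi \cite{F} and of Oliveira e Silva and
Quilodr\'an \cite{OQ}. Lemma \ref{Cauchy} follows Tsutsumi \cite{T}. Our
contribution is to carry out this direct approach for \eqref{4NLS},
uniformly in the frequency. No result of these papers is used without proof.
\end{remark}

We use the following notation. The Fourier transform
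$\hat f=\mathcal Ff$ is unitary on $L^2(\R^2)$,
$\jb{\xi}=(1+|\xi|^2)^{1/2}$, and $\jb{\pt_{x_1}}^s$ is the multiplier with
symbol $\jb{\xi_1}^s$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$,
and $\|\psi\|_{H^{0,2}}=\|\jb{x}^2\psi\|_2=\|\hat\psi\|_{H^2}$. With
$D=-i\nabla_x$, set
\begin{gather*}
\omega(\xi)=\tfrac12|\xi|^2+\tfrac14\xi_1^4,\qquad
\kappa(\xi)=(3\xi_1^2+1)^{-1/2},\\
\cL=i\pt_t-\omega(D),\qquad W(t)=e^{-it\omega(D)},\qquad N(z)=\lambda|z|z.
\end{gather*}
Then \eqref{4NLS} reads $\cL u=N(u)$, and
\begin{equation}\label{Lip}
|N(z)-N(z')|\le|\lambda|(|z|+|z'|)|z-z'|.
\end{equation}
Equations are understood in the sense of distributions. For
$v\in C(I;L^2)$ and $F\in L^1_{loc}(I;L^2)$, the equation $\cL v=F$ on an
interval $I\ni t_0$ is equivalent to the Duhamel formula
\begin{equation}\label{Duh}
v(t)=W(t-t_0)v(t_0)-i\int_{t_0}^tW(t-s)F(s)\,ds.
\end{equation}
Constants $C$ are absolute in Section \ref{sec:linear}. In \eqref{rate} and
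Section \ref{sec:proof} they may depend on $\lambda$, on $\psi_+$ and on the
exponent $\beta$ introduced there.

Section \ref{sec:linear} contains the two linear estimates, and Section
\ref{sec:proof} contains the proof of Theorem \ref{main}.

\section{Linear Estimates}\label{sec:linear}

By \eqref{mu}, $x=t\nabla\omega(\mu)$. Hence the phase
\[
\phi(t,x)=x\cdot\mu-t\omega(\mu)=\tfrac34t\mu_1^4+\tfrac12t|\mu|^2
\]
satisfies $\nabla_x\phi=\mu$ and $\pt_t\phi=-\omega(\mu)$. For $t>0$ define
\[
[U(t)f](x)=-it^{-1}e^{i\phi(t,x)}\kappa(\mu)f(\mu).
\]
Since $dx=t^2\kappa(\mu)^{-2}d\mu$ and $\kappa\le1$, we have
\begin{equation}\label{U}
\|U(t)f\|_2=\|f\|_2,\qquad \|U(t)f\|_\infty\le t^{-1}\|f\|_\infty.
\end{equation}
The map $t\mapsto U(t)f$ is continuous in $L^2$. This is clear for
$f\in C_c(\R^2)$, and follows for $f\in L^2$ from \eqref{U}.

The next proposition takes the place of the stationary phase expansion.

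\begin{proposition}\label{WKB}
There are differential operators $E(t)$ in the variable $\xi$ with
\begin{equation}\label{E}
\|E(t)f\|_2\le C\bigl(t^{-2}\|f\|_{H^2}+t^{-3}\|f\|_{H^4}\bigr),
\qquad t\ge1,
\end{equation}
such that, if $g=g(t,\xi)$ is $C^1$ in $t$ with values in every
$H^k(\R^2)$, then
\begin{equation}\label{conj}
\cL\,U(t)g=U(t)\bigl(i\pt_tg-E(t)g\bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{WKB}]
Let $B=(B_1,B_2)$, where $B_1f=-i\kappa\,\pt_{\xi_1}(\kappa f)$ and
$B_2f=-i\pt_{\xi_2}f$. For a smooth function $f$ of $\xi$, write
$U(t)f=e^{i\phi}b$. Since $\pt_{x_1}\mu_1=t^{-1}\kappa(\mu)^2$ and
$\pt_{x_2}\mu_2=t^{-1}$, the chain rule gives
$e^{i\phi}D_jb=t^{-1}U(t)B_jf$. Therefore
$D_jU(t)=U(t)(\xi_j+t^{-1}B_j)$, and
\begin{equation}\label{space}
\omega(D)U(t)f=U(t)\Bigl\{\frac12\sum_{j=1}^2(\xi_j+t^{-1}B_j)^2
+\frac14(\xi_1+t^{-1}B_1)^4\Bigr\}f.
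\end{equation}
We expand the operator in braces as $\omega(\xi)+\sum_{k=1}^4t^{-k}A_k$.
The relations $B_1\xi_1^m=\xi_1^mB_1-im\kappa^2\xi_1^{m-1}$ and
$B_2\xi_2=\xi_2B_2-i$ give
\begin{align*}
A_1&=\frac12\sum_{j=1}^2(\xi_jB_j+B_j\xi_j)
+\frac14\sum_{m=0}^3\xi_1^{3-m}B_1\xi_1^m\\
&=\nabla\omega\cdot B-\frac i2(1+3\xi_1^2)\kappa^2-\frac i2
=\nabla\omega\cdot B-i.
\end{align*}
On the other hand, $b$ is homogeneous of degree $-1$ in $(t,x)$. By Euler's
identity,
\[
i\pt_tb=t^{-1}(x\cdot Db-ib)=\nabla\omega(\mu)\cdot Db-it^{-1}b.
\]
Together with $\pt_t\phi=-\omega(\mu)$, this yields
\begin{equation}\label{time}
i\pt_tU(t)f=U(t)\{\omega(\xi)+t^{-1}A_1\}f.
\end{equation}
Subtracting \eqref{space} from \eqref{time}, and adding the term in which
$\pt_t$ falls on $g$, we obtain \eqref{conj} with
$E(t)=\sum_{k=2}^4t^{-k}A_k$.

For \eqref{E} it suffices to check that $A_k$, which has order $k$, has
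bounded coefficients when $k\ge2$. Apart from the term
$\frac12(B_1^2+B_2^2)$ in $A_2$, the operator $4A_k$ is a sum of products of
$k$ factors $B_1$ and $4-k$ factors $\xi_1$. Each $B_1$ contains $\kappa$
twice, and $\kappa$ and all its derivatives are $O(\jb{\xi_1}^{-1})$. By the
Leibniz rule, the coefficients of such a product are
$O(\jb{\xi_1}^{(4-k)-2k})$, and so are bounded. The coefficients of $B_1^2$
and $B_2^2$ are bounded as well.
\end{proof}

The second ingredient is the homogeneous Strichartz estimate.

\begin{lemma}\label{Str}
For $f\in L^2(\R^2)$,
\[
\|W(t)f\|_{L^4(\R\times\R^2)}
+\|\jb{\pt_{x_1}}^{1/4}W(t)f\|_{L^4(\R\times\R^2)}\le C_0\|f\|_2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Str}]
It is enough to bound the second term, since we may then replace $f$ by
$\jb{\pt_{x_1}}^{-1/4}f$. By density we take $\hat f\in C_c^\infty$. Let
$v=\jb{\pt_{x_1}}^{1/4}W(t)f$, and denote the two frequencies in the Fourier
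representation of $v^2$ by $a+b$ and $a-b$. Then
\[
\omega(a+b)+\omega(a-b)=2\omega(a)+|y|^2,\qquad
y=\Bigl(b_1\sqrt{1+3a_1^2+\tfrac12b_1^2},\ b_2\Bigr).
\]
For fixed $a$, the map $b\mapsto y$ is a diffeomorphism of $\R^2$ with
Jacobian
\[
J=\frac{1+3a_1^2+b_1^2}{(1+3a_1^2+\frac12b_1^2)^{1/2}}
\ge(1+a_1^2+b_1^2)^{1/2}\ge M^2,
\]
where $M=\jb{a_1+b_1}^{1/4}\jb{a_1-b_1}^{1/4}$. The last step is the
arithmetic-geometric mean inequality. Setting
$h_a(y)=MJ^{-1}\hat f(a+b)\hat f(a-b)$, we have
\[
v(t,x)^2=\frac1{\pi^2}\int_{\R^2}e^{2ix\cdot a-2it\omega(a)}
\int_{\R^2}e^{-it|y|^2}h_a(y)\,dy\,da.
\]
For $h\in C_c(\R^2)$, the coordinates $y=\sqrt s\,e^{i\theta}$, the
Plancherel identity in $t$, and the Cauchy--Schwarz inequality in $\theta$
give
\[
\int_\R\Bigl|\int_{\R^2}e^{-it|y|^2}h(y)\,dy\Bigr|^2dt
=\frac\pi2\int_0^\infty\Bigl|\int_0^{2\pi}h(\sqrt s\,e^{i\theta})\,
d\theta\Bigr|^2ds\le2\pi^2\|h\|_2^2.
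\]
Applying the Plancherel identity in $x$ and then this inequality, we find
\begin{align*}
\|v\|_{L^4(\R\times\R^2)}^4&\le C\int_{\R^2}\|h_a\|_2^2\,da\\
&=C\iint M^2J^{-1}|\hat f(a+b)\hat f(a-b)|^2\,db\,da\le C\|f\|_2^4.
\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Recall that $w=\hat\psi_+e^{iS_+}$. By \eqref{profile},
\begin{equation}\label{ODE}
u_+=U(t)w,\qquad i\pt_tw=\lambda t^{-1}\kappa|w|w,\qquad
N(u_+)=U(t)\,i\pt_tw.
\end{equation}
We begin with the regularity of $w$.

\begin{lemma}\label{H2}
For $t\ge3$, we have $\|w(t)\|_{H^2}+t\|\pt_tw(t)\|_{H^2}\le C(\log t)^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{H2}]
Let $f=\hat\psi_+\in H^2\subset L^\infty\cap W^{1,4}$ and
$m=\|f\|_\infty+1$. Both $w$ and $it\pt_tw$ have the form
$f\,\Gamma(\kappa|f|)$, with $\Gamma(r)=e^{-i\lambda r\log t}$ and
$\Gamma(r)=\lambda re^{-i\lambda r\log t}$ respectively. In either case
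$\|\Gamma\|_{C^2([0,m])}\le C(\log t)^2$.

For $0<\delta\le1$, put $\rho=(|f|^2+\delta^2)^{1/2}$ and $r=\kappa\rho$.
Then $|f|\le\rho\le m$, $|\nabla\rho|\le|\nabla f|$ and
$|\nabla^2\rho|\le C(|\nabla^2f|+\rho^{-1}|\nabla f|^2)$. The derivatives of
$\kappa$ are bounded, so uniformly in $\delta$,
\[
|\nabla r|\le C(1+|\nabla f|),\qquad |f||\nabla^2r|\le CQ,
\]
where $Q=|f|+|\nabla f|+|\nabla f|^2+|\nabla^2f|\in L^2$. Consequently
\begin{align*}
|\nabla^2(f\,\Gamma(r))|
&\le C(\log t)^2\bigl(|\nabla^2f|+|\nabla f||\nabla r|
+|f||\nabla r|^2+|f||\nabla^2r|\bigr)\\
&\le C(\log t)^2Q.
\end{align*}
Thus $\|f\,\Gamma(r)\|_{H^2}\le C(\log t)^2$. As $\delta\to0$,
$f\,\Gamma(r)$ converges to $f\,\Gamma(\kappa|f|)$ in $L^2$, and the bound
passes to the limit.
\end{proof}

Our approximate solution is
\[
u_a(t)=U(t)P_tw(t),\qquad P_t=e^{t^{-1}\Delta_\xi}.
\]
It belongs to $C([3,\infty);L^2)$.

\begin{lemma}\label{app}
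Let $R=\cL u_a-N(u_a)$. For $t\ge3$,
\begin{gather}
\|u_a(t)\|_\infty\le t^{-1}\|\hat\psi_+\|_\infty,\qquad
\|u_a(t)-u_+(t)\|_2\le Ct^{-1}(\log t)^2,\label{ua}\\
\|R(t)\|_2\le Ct^{-2}(\log t)^2.\label{R}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{app}]
The operator $P_t$ is a contraction on $L^\infty$ and on $H^2$. From its
symbol $e^{-|y|^2/t}$ we read off $\pt_tP_t=-t^{-2}\Delta P_t$ and
\begin{equation}\label{heat}
\|(P_t-1)f\|_2\le t^{-1}\|f\|_{H^2},\qquad
\|P_tf\|_{H^4}\le2t\|f\|_{H^2}.
\end{equation}
So \eqref{ua} follows from \eqref{U} and Lemma \ref{H2}. Since
$w\in C^1([3,\infty);L^2)$, Proposition \ref{WKB} applies to $g=P_tw$. With
\eqref{ODE}, it gives
\[
R=U(t)\bigl\{i(P_t-1)\pt_tw-it^{-2}\Delta P_tw-E(t)P_tw\bigr\}
+N(u_+)-N(u_a).
\]
By \eqref{E} and \eqref{heat}, the expression in braces has $L^2$ norm at
most $Ct^{-2}(\|w\|_{H^2}+t\|\pt_tw\|_{H^2})$. By \eqref{Lip} and \eqref{U},
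\[
\|N(u_+)-N(u_a)\|_2\le2|\lambda|t^{-1}\|\hat\psi_+\|_\infty\|u_+-u_a\|_2.
\]
Lemma \ref{H2} and \eqref{ua} now imply \eqref{R}.
\end{proof}

The following standard fact reduces the problem to large times.

\begin{lemma}\label{Cauchy}
For $t_0\in\R$ and $u_0\in L^2$, equation \eqref{4NLS} has a solution
$u\in C(\R;L^2)\cap L^4_{loc}(\R;L^4)$ with $u(t_0)=u_0$, and
$\jb{\pt_{x_1}}^{1/4}u\in L^4_{loc}(\R;L^4)$. Two solutions in
$C(I;L^2)\cap L^4_{loc}(I;L^4)$ which agree at one time agree on the whole
interval $I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Cauchy}]
Let $I\ni t_0$ be a compact interval and $Y=L^4(I\times\R^2)$. By Lemma
\ref{Str} and the Minkowski inequality, the function $v$ in \eqref{Duh}
satisfies
\[
\|v\|_Y+\|\jb{\pt_{x_1}}^{1/4}v\|_Y
\le C_0\bigl(\|v(t_0)\|_2+\|F\|_{L^1(I;L^2)}\bigr).
\]
By \eqref{Lip} and the H\"older inequality,
\[
\|N(u)-N(u')\|_{L^1(I;L^2)}
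\le|\lambda||I|^{1/2}(\|u\|_Y+\|u'\|_Y)\|u-u'\|_Y.
\]
These two estimates give uniqueness on short intervals, and hence on any
interval. They also show that the Duhamel map is a contraction on the ball
$\|u\|_Y\le2C_0\|u_0\|_2$ when $|I|$ is small in terms of
$|\lambda|\|u_0\|_2$, and that its fixed point has the stated regularity.
Since $N(u)\in L^1(I;L^2)$, the function $W(-t)u(t)$ is absolutely
continuous in $L^2$, and
$\frac d{dt}\|u\|_2^2=2\operatorname{Im}\int N(u)\bar u\,dx=0$. So the local
construction can be repeated with a fixed time step in both directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\beta\in(1/2,1)$. For an interval $I\subset[3,\infty)$, set
\[
\|v\|_{X(I)}=\sup_{t\in I}t^\beta\|v(t)\|_2
+\|t^\beta v\|_{L^4(I\times\R^2)}+\int_It^{\beta-1}\|v(t)\|_2\,dt.
\]
Let $K=C_0+3$. By Lemma \ref{Str} and the bound
$\int_3^st^{\beta-1}dt\le2s^\beta$,
\begin{equation}\label{X1}
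\|W(\cdot-s)f\|_{X([3,s])}\le Ks^\beta\|f\|_2,\qquad s\ge3.
\end{equation}
Hence, if $I$ has endpoints $\tau\le\sigma\le\infty$, the Minkowski
inequality gives
\begin{equation}\label{X2}
\Bigl\|\int_t^\sigma W(t-s)F(s)\,ds\Bigr\|_{X(I)}
\le K\int_Is^\beta\|F(s)\|_2\,ds.
\end{equation}
We take $\varepsilon=1/(8K)$, which does not depend on $\beta$. Because
$\beta>1/2$, and because of \eqref{R} and $\beta<1$, we can choose $T\ge3$
so that
\begin{equation}\label{T}
2K|\lambda|\,\|t^{-\beta}\|_{L^2(T,\infty)}\le\frac14,\qquad
K\int_T^\infty t^\beta\|R(t)\|_2\,dt\le\frac14.
\end{equation}

The function $u=u_a+v$ solves \eqref{4NLS} exactly when
\begin{equation}\label{veq}
\cL v=G(v)-R,\qquad G(v)=N(u_a+v)-N(u_a).
\end{equation}
By \eqref{Lip} and \eqref{ua},
\[
\|G(v)-G(v')\|_2\le2\varepsilon t^{-1}\|v-v'\|_2
+|\lambda|(\|v\|_4+\|v'\|_4)\|v-v'\|_4.
\]
Suppose that $I\subset[T,\infty)$ and
$\|v\|_{X(I)},\|v'\|_{X(I)}\le1$. We multiply by $Kt^\beta$ and integrate
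over $I$, using the H\"older inequality in $t$ with exponents $(2,4,4)$ for
the last term. This gives
\begin{equation}\label{key}
\begin{aligned}
K\int_It^\beta\|G(v)-G(v')\|_2\,dt
&\le2K\bigl(\varepsilon+|\lambda|\|t^{-\beta}\|_{L^2(I)}\bigr)
\|v-v'\|_{X(I)}\\
&\le\tfrac12\|v-v'\|_{X(I)}.
\end{aligned}
\end{equation}

\emph{Existence.} On the complete metric space
\[
\mathbf X=\{v\in C([T,\infty);L^2);\ \|v\|_{X([T,\infty))}\le1\},
\]
consider the map
\[
\Phi[v](t)=i\int_t^\infty W(t-s)\{G(v)-R\}(s)\,ds.
\]
Since $G(0)=0$, the estimates \eqref{X2}, \eqref{T} and \eqref{key} show
that $\Phi$ maps $\mathbf X$ into itself with Lipschitz constant $1/2$. Its
unique fixed point $v$ solves \eqref{veq}. Applying \eqref{X2} and
\eqref{key} on $[\tau,\infty)$ for $\tau\ge T$, we get
\[
\tau^\beta\|v(\tau)\|_2\le\|v\|_{X([\tau,\infty))}
\le2K\int_\tau^\infty t^\beta\|R(t)\|_2\,dt
\le C\tau^{\beta-1}(\log\tau)^2.
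\]
By \eqref{ua}, $u=u_a+v$ satisfies \eqref{rate} for $t\ge T$ and belongs to
$C([T,\infty);L^2)\cap L^4_{loc}([T,\infty);L^4)$. Lemma \ref{Cauchy} with
$t_0=T$ extends $u$ to a global solution in the class stated in (i). On
$[3,T]$ both $u$ and $u_+$ are bounded in $L^2$, so \eqref{rate} holds there
too. This proves (i).

\emph{Uniqueness.} Let $\tilde u$ be as in (ii), and assume first that
$\alpha>\beta$. Then $\tilde v=\tilde u-u_a$ solves \eqref{veq}, and
$\sigma^\beta\|\tilde v(\sigma)\|_2\to0$ as $\sigma\to\infty$ by \eqref{ua}.
Take any $\sigma>T$ with $K\sigma^\beta\|\tilde v(\sigma)\|_2<1/4$. The
function $y(\tau)=\|\tilde v\|_{X([\tau,\sigma])}$ is finite and continuous
on $[T,\sigma]$, and $y(\sigma)<1$. We have
\begin{equation}\label{back}
\tilde v(t)=W(t-\sigma)\tilde v(\sigma)
+i\int_t^\sigma W(t-s)\{G(\tilde v)-R\}(s)\,ds.
\end{equation}
If $y(\tau)\le1$, then \eqref{X1}, \eqref{X2}, \eqref{T} and \eqref{key}
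yield $y(\tau)<\frac14+\frac12+\frac14=1$. So $y$ never takes the value $1$,
and $y(T)<1$. Letting $\sigma\to\infty$, we find that
$\tilde v\in\mathbf X$, and \eqref{back} becomes $\tilde v=\Phi[\tilde v]$.
Hence $\tilde v=v$, and $\tilde u=u$ by Lemma \ref{Cauchy}.

Finally, a solution constructed from any other $\beta'\in(1/2,1)$ also
satisfies \eqref{rate}, so it equals $u$ by the preceding paragraph. Thus
$u$ does not depend on $\beta$. Given $\alpha>1/2$, we may therefore take
$\beta<\alpha$, and (ii) follows.
\end{proof}

\end{document}
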